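\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title{A short proof that regular $g$-measures need not be Gibbsian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez, Gallo and Maillard showed that a binary chain with continuous and
non-null transition probabilities can have two-sided conditional probabilities
that are essentially discontinuous at the all-zero configuration. We give a
short, self-contained proof of their theorem. It consists of one application of
the chain rule and one telescoping product. The argument applies to the original
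example, to an example given by a closed formula, and to examples with any
prescribed non-summable bound on the continuity rate.
\end{abstract}

\section{Introduction}
\label{S1}

A stationary measure on $\{0,1\}^{\Z}$ can be described by the law of one symbol
given the symbols to its left, or by the law of one symbol given all the others.
Asking that this law be continuous and bounded away from zero leads, in the first
case, to \emph{regular $g$-measures}~\cite{kea72} and, in the second, to
\emph{Gibbs measures}~\cite{geo88}. The two notions agree for Markov measures and
when the dependence on distant sites decays exponentially~\cite{fermai04}.

In general they differ. Fern\'andez, Gallo and Maillard~\cite{fgm11} found a
regular $g$-measure that is not Gibbsian, and Bissacot, Endo, van Enter and
Le Ny~\cite{beel18} later found Gibbs measures that are not $g$-measures;
see~\cite{elp20} for a review. The example of~\cite{fgm11} is a renewal chain, in
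which a $1$ followed by exactly $k$ zeros is followed by another $1$ with
probability $p_k$. The proof given there factorizes cylinder probabilities at the
nearest $1$ on each side of the origin. For $p_k=1-(1-p_\infty)\xi^{v_k}$ it
arrives at the double-indexed sums $\sum_{k<i}(v_k-v_{k+j})$. It then builds
$(v_k)$ from blocks of alternating sign and selects four subsequences, with $j$
matched to $i$, along which these sums take prescribed values.

In this note we prove the same theorem, for every value of $p_\infty\in(0,1)$,
with the following simplifications.
\begin{itemize}
\item We do not condition on a $1$ to the right of the origin. The chain rule
then replaces the renewal factorization.
\item The $1$ to the left is sent to $-\infty$ first. This removes the shifted
terms $v_{k+j}$, and with them the matching of subsequences.
\item The $p_k$ are given by a closed formula for which the one remaining product
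telescopes.
\item The essential discontinuity is read off from its definition, without any
characterization of Gibbs measures.
\end{itemize}

The family of chains, and the idea of using small terms whose partial sums
oscillate, are those of~\cite{fgm11}. The other closely related work is that of
Berghout, Fern\'andez and Verbitskiy~\cite{bfv19}, who characterize the Gibbsian
$g$-measures by the uniform convergence of products of ratios of values of the
$g$-function. The product in~\eqref{eq:odds} below is of this kind, and we claim
no novelty for its role. Their theorem offers another route to non-Gibbsianness,
but we do not use it: two elementary lines connect the product to the
discontinuity at the prescribed point. Detecting such a discontinuity by
averaging over cylinders is standard in the study of non-Gibbsian
measures~\cite{efs93,fer06}.

Here is the argument in words. Suppose that a very long run of zeros ends just
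before the origin, and that $j$ zeros follow the origin. If the symbol at the
origin is $0$, the run goes on, and each of these $j$ zeros has probability close
to $1-p_\infty$. If it is $1$, the count restarts, and they have probabilities
$1-p_0,\dots,1-p_{j-1}$. Continuity with respect to the past only asks that the
ratios $(1-p_k)/(1-p_\infty)$ tend to $1$. Two-sided continuity asks that their
\emph{product} have a limit, which need not happen.

\section{Preliminaries}
\label{S2}

Let $\Omega=\{0,1\}^{\Z}$, with the product topology and coordinates $X_n$. For
$\Lambda\subset\Z$, let $\cF_\Lambda$ be the $\sigma$-algebra generated by
$(X_n)_{n\in\Lambda}$. We write $X_m^n$ for the word $X_m\cdots X_n$, $0^j$ for
the word made of $j$ zeros, and $\zero\in\Omega$ for the all-zero configuration.
A \emph{past} is a left-infinite word
$\underline\omega=\cdots\omega_{-2}\,\omega_{-1}$. Appending a finite word to a
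past gives another past.

\begin{definition}
A \emph{regular $g$-function} is a probability kernel $P(a\,|\,\underline\omega)$,
$a\in\{0,1\}$, that is continuous in $\underline\omega$ and bounded below by a
positive constant. A shift-invariant probability measure $\mu$ on $\Omega$ is a
\emph{$g$-measure for $P$} if
$\mu(X_0=a\,|\,X_{-\infty}^{-1})=P(a\,|\,X_{-\infty}^{-1})$ almost surely.
\end{definition}

Successive conditioning gives the \emph{chain rule}
\begin{equation}\label{eq:chain}
\mu\bigl(X_0^n=a_0^n\bigm|X_{-\infty}^{-1}\bigr)
=\prod_{k=0}^{n}P\bigl(a_k\bigm|X_{-\infty}^{-1}\,a_0^{k-1}\bigr)
\qquad\mu\text{-a.s.}
\end{equation}
In particular $\mu$ is \emph{non-null}, that is, every cylinder has positive
measure.

\begin{definition}
A \emph{version} of $\mu(X_0=0\,|\,\cdot\,)$ is an
$\cF_{\Z\setminus\{0\}}$-measurable function $\gamma$ on $\Omega$ such that
\begin{equation}\label{eq:version}
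\mu(X_0=0\,|\,B)=\frac1{\mu(B)}\int_B\gamma\,d\mu
\qquad\text{for all }B\in\cF_{\Z\setminus\{0\}}\text{ with }\mu(B)>0.
\end{equation}
We say that $\mu(X_0=0\,|\,\cdot\,)$ is \emph{essentially discontinuous} at
$\omega\in\Omega$ if no version is continuous at $\omega$.
\end{definition}

A Gibbs measure is one that is consistent with a continuous and strongly non-null
specification~\cite{geo88,fgm11}. The kernel of that specification at the origin
is a version that is continuous and bounded away from zero. An essential
discontinuity therefore rules out Gibbsianness.

\section{Main result}
\label{S3}

Consider a sequence $(p_k)_{k\ge0}$ such that, for some $\epsilon>0$,
\begin{equation}\label{eq:adm}
\epsilon\le p_k\le1-\epsilon\quad\text{for all }k,
\qquad\quad p_\infty=\lim_{k\to\infty}p_k\ \text{ exists},
\end{equation}
and put $q_k=1-p_k$ for $0\le k\le\infty$. Let
$\ell(\underline\omega)\in\{0,1,\dots,\infty\}$ be the length of the run of zeros
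with which the past $\underline\omega$ ends, and define
\begin{equation}\label{eq:kernel}
P(1\,|\,\underline\omega)=p_{\ell(\underline\omega)},\qquad
P(0\,|\,\underline\omega)=q_{\ell(\underline\omega)}.
\end{equation}
Two pasts that share their last $n$ symbols either have the same $\ell$ or both
have $\ell\ge n$. Hence $P$ is a regular $g$-function.

The next fact is well known, and is quoted in~\cite{fgm11} from~\cite{gal11}. We
include the usual proof for completeness. The proof of the discontinuity does not
depend on it.

\begin{lemma}\label{le:unique}
The kernel~\eqref{eq:kernel} has exactly one $g$-measure.
\end{lemma}

\begin{proof}
Consider the Markov chain on $\{0,1,2,\dots\}$ that jumps from $k$ to $0$ with
probability $p_k$ and to $k+1$ with probability $q_k$. An invariant law must
satisfy $\pi_k=\pi_0\,q_0\cdots q_{k-1}$. These weights are summable, and they
solve the remaining equation $\sum_kp_k\pi_k=\sum_k(\pi_k-\pi_{k+1})=\pi_0$. So
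there is, in law, exactly one stationary chain $(L_n)_{n\in\Z}$ with these
transitions. Let $X_n$ be the indicator of $\{L_{n+1}=0\}$. Then
$L_n=\ell(X_{-\infty}^{n-1})$, and by the Markov property the law of $X$ is a
$g$-measure for $P$. Conversely, under any $g$-measure $\mu$ for $P$, the
variables $L_n=\ell(X_{-\infty}^{n-1})$ are almost surely finite, because
$\mu(L_n\ge k)\le(1-\epsilon)^k$. They form a stationary chain with the above
transitions, and they determine $X$ by the same rule.
\end{proof}

The following is the theorem of~\cite{fgm11}, with a new choice of sequence.

\begin{theorem}\label{th:main}
For every $p_\infty\in(0,1)$ there is a sequence satisfying~\eqref{eq:adm} such
that, for the unique and non-null $g$-measure $\mu$ of the
kernel~\eqref{eq:kernel},
\[
\mu(X_0=0\,|\,\cdot\,)\ \text{ is essentially discontinuous at }\ \zero.
\]
In particular, $\mu$ is not Gibbsian. One such sequence is
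\begin{equation}\label{eq:choice}
p_k=1-q_\infty^{\,1+s_{k+1}-s_k},
\qquad s_k=\tfrac14\cos\bigl(\pi\sqrt k\,\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The exponent in~\eqref{eq:choice} lies in $[\frac12,\frac32]$, and it tends to
$1$ because $\sqrt{k+1}-\sqrt k\to0$. So~\eqref{eq:adm} holds.

For $i,j\ge1$ let $B_{i,j}=\{X_{-i-1}^{-1}=10^i,\ X_1^j=0^j\}$. The first
condition says that $\ell(X_{-\infty}^{-1})=i$. The chain rule~\eqref{eq:chain},
applied to the words $10^j$ and $00^j$, gives
\begin{equation}\label{eq:odds}
\frac{\mu(X_0=1\,|\,B_{i,j})}{\mu(X_0=0\,|\,B_{i,j})}
=\frac{p_i\;q_0\cdots q_{j-1}}{q_i\;q_{i+1}\cdots q_{i+j}}
\ \xrightarrow[\,i\to\infty\,]{}\
\frac{p_\infty}{q_\infty}\,\prod_{k=0}^{j-1}\frac{q_k}{q_\infty}.
\end{equation}
The last product telescopes to $q_\infty^{\,s_j-s_0}$. For $j=n^2$ it equals $1$
if $n$ is even and $q_\infty^{-1/2}\neq1$ if $n$ is odd. Hence
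$\lim_{i\to\infty}\mu(X_0=0\,|\,B_{i,j})$ exists for each $j$, but does not
converge as $j\to\infty$.

Now suppose that some version $\gamma$ were continuous at $\zero$.
By~\eqref{eq:version}, $\mu(X_0=0\,|\,B_{i,j})$ is an average of $\gamma$ over
configurations that vanish on $[-i,j]\setminus\{0\}$, and $\gamma$ does not
depend on the symbol at the origin. So $\mu(X_0=0\,|\,B_{i,j})\to\gamma(\zero)$
as $\min(i,j)\to\infty$. The iterated limit would then exist, a contradiction.
\end{proof}

Formula~\eqref{eq:odds} holds for every sequence satisfying~\eqref{eq:adm}. The
proof thus gives an essential discontinuity at $\zero$ whenever the products
\[
A_j=\prod_{k=0}^{j-1}\frac{q_k}{q_\infty}
\]
have no limit in $[0,\infty]$. We close with three remarks on these products.

\begin{remark}[The original example]
In~\cite{fgm11}, $q_k=q_\infty\,\xi^{v_k}$ with $\xi>1$, and $(v_k)$ consists of
successive blocks $r=1,2,\dots$ of $r$ terms equal to $(-1)^r/r$. At the ends of
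the blocks, $A_j$ is alternately $1/\xi$ and $1$. The proof above therefore
covers that very measure.
\end{remark}

\begin{remark}[Continuity rates]
In~\eqref{eq:choice} one may use any non-convergent sequence $(s_k)$ in
$[-\frac14,\frac14]$ whose increments tend to $0$. Given positive numbers
$\delta_k\to0$ with $\sum_k\delta_k=\infty$, start from $s_0=0$ and take steps of
size $\min(\delta_k,\frac18)$: upwards until $s_k>\frac18$, then downwards until
$s_k<-\frac18$, and so on. On $[\frac12,\frac32]$ the derivative of
$t\mapsto q_\infty^{\,t}$ has modulus at most
$\sqrt{q_\infty}\,\log(1/q_\infty)\le2/e$. So Theorem~\ref{th:main} holds with
the additional property $|p_k-p_\infty|\le\delta_k$ for all $k$. In the original
example this difference is of order $k^{-1/2}$.
\end{remark}

\begin{remark}[Non-Gibbsianness alone]
If one only wants a regular $g$-measure that is not Gibbsian, no oscillation is
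needed. For $p_k=(k+1)/(2k+4)$ we have $A_j=(j+2)/2$, so~\eqref{eq:odds} gives
$\lim_{i\to\infty}\mu(X_0=0\,|\,B_{i,j})=2/(j+4)$. By~\eqref{eq:version}, no
version is bounded away from zero. This contradicts strong non-nullness rather
than continuity, and so it does not replace Theorem~\ref{th:main}.
\end{remark}

\end{document}
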